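\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\err}{\mathrm{err}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}

\title{Optimality and Stability in Federated Learning\\ with Arbitrary Heterogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Federated learning lets agents share the information in their data, at the price of bias when their distributions differ. Donahue and Kleinberg modeled the choice of partners as a hedonic game and bounded its Price of Anarchy, for mean estimation among agents who are all equally dissimilar. We allow arbitrary patterns of similarity and general learning problems. First, take any class of finite VC dimension and any metric bounding the dissimilarities of the agents. We construct one partition in which ordinary federated training gives \emph{every} agent a worst-case error within an absolute constant of what the best personalized algorithm, using everyone's data, could guarantee it. Up to constant factors, the partitions with this property are exactly those that are stable against both secession by groups and moves by individuals. Next, we obtain small constants for mean estimation with arbitrarily distributed true means. Every optimal partition is stable up to a factor of 5, and 5 is tight. A partition that is stable up to a factor of 4 always exists, although the core can be empty. The Price of Anarchy is at most 4. Finally, we show that freedom to move is essential: if coalitions can refuse newcomers, the Price of Anarchy is unbounded, even in one dimension.
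\end{abstract}

\section{Introduction}

A hospital with few patient records can improve its predictions by training a model jointly with other hospitals. Federated learning \cite{McMahan} makes this possible without moving the records. The benefit depends on the partners. A children's hospital may learn a great deal from another children's hospital, something from a general hospital, and be actively misled by a geriatric clinic. Since participation is voluntary, the groups that form will be the ones that the hospitals want.

Donahue and Kleinberg \cite{DKa,DKb} made this into a hedonic game, in which a player's cost is the error of its coalition's model on its own distribution. They asked how far a \emph{stable} partition can be from an \emph{optimal} one, and proved that individually stable partitions have at most 9 times the optimal total error.

Their model isolates the role of sample size. The players estimate means that are drawn independently from a common prior, so every two players are equally dissimilar. There are no children's hospitals and no geriatric clinics. This leaves open the question that motivates the game. When some players are more alike than others, and the task is a real learning problem, can self-interested players settle into coalitions, and do those coalitions learn well? Answering it requires an existence theorem as well as an efficiency bound, since the first paper \cite{DKa} constructs stable partitions only in special cases, such as two sample sizes.

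\paragraph{The present work: Optimality and stability for any pattern of similarity}
We answer both parts of the question up to constant factors. Call a partition \emph{$\alpha$-stable} if no group can secede, and no player can move to another coalition, in a way that divides each deviator's error by more than $\alpha$.

Our most general result is Theorem~\ref{thm:general} in Section~\ref{sec:general}. Suppose that the dissimilarities of the players are bounded by a known metric. Let $R_j^*$ be the smallest worst-case error that player $j$ could obtain if it had everyone's data and could run any algorithm for its own benefit alone. For every class of finite VC dimension, and for a wider family of problems, we construct a single partition in which every player $j$ has error $O(R_j^*)$. Each coalition just trains one model on the usual federated objective. This partition is therefore $O(1)$-stable, and it is within a constant of optimal under every weighting of the players at once. Conversely, for VC classes, \emph{every} $O(1)$-stable partition gives every player error $O(R_j^*)$. The constants do not depend on the number of players, their sample sizes, the metric or the VC dimension.

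Those constants are large. For mean estimation, where errors have an exact formula, we obtain small ones for an arbitrary joint distribution of the true means. Section~\ref{sec:opt} shows that every optimal partition is 5-stable and that 5 is best possible. It also shows that 4-stable partitions always exist, that $(4+\epsilon)$-stable ones can be found efficiently, and that exact stability can be impossible. Section~\ref{sec:poa} proves a Price of Anarchy bound of 4, which degrades at the optimal rate $\alpha\log\alpha$ for $\alpha$-stable partitions. It also shows that the theorem of \cite{DKb} does not itself extend: once similarity has structure, a partition can be both individually stable and core stable and still be arbitrarily inefficient.

\section{Related work}

\paragraph{Federated learning}
Clustered federated learning trains one model per group, while personalized federated learning trains one per player \cite{Mansour,Sattler}. Chen et al.\ \cite{Chen} give minimax rates when heterogeneity is described by a single number, and find that either local or global training is optimal. Even et al.\ \cite{Even} allow known pairwise distances in stochastic convex optimization. They show that a player's optimal sample complexity is governed by the number of players near it, and our lower bound has the same form. Their algorithms train a separate model for each player, and the one that avoids multiplying each player's work controls only the average error. Ding and Wang \cite{Ding} and Bao et al.\ \cite{Bao} form groups from estimated distances, guided by upper bounds on the risk. Bao et al.\ minimize essentially the sum of the bounds in our Lemma~\ref{lem:upper} by a greedy method that reaches a local optimum. To our knowledge, it was not known that any partition attains all of the personalized minimax rates together.

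\paragraph{Game theory in federated learning}
The closest works are \cite{DKa,DKb}, whose mean estimation game is a special case of ours. The conclusion of \cite{DKb} asks about other social objectives and about personalization, and Theorem~\ref{thm:general} addresses both in the worst-case model. Hasan \cite{Hasan} obtains stable partitions by using payments to make preferences symmetric and additive. We use no payments. Blum et al.\ \cite{Blum} study how much data players contribute, which we take as fixed.

\paragraph{Cost sharing and clustering}
The variance of a coalition's model behaves like a fixed cost shared by its members. This links the game to jurisdiction formation, where the same stability notions have been studied on a line \cite{BLSW}, and to facility location with equal cost sharing. For the latter, Hansen and Telelis \cite{HT} prove constant efficiency bounds for approximate strong equilibria of unweighted players in a metric. Their facilities have fixed sites, so a newcomer never harms anyone. Here each member moves the model.

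We borrow several tools. Our social cost for mean estimation is a weighted form of the penalized $k$-means objective \cite{KJ}, and our local search uses the sampling argument of Inaba et al.\ \cite{Inaba}. Lemma~\ref{lem:peel} adapts the harmonic-sum argument for strong equilibria \cite{EFM}. The first step of Lemma~\ref{lem:partition} is the greedy rule of Mettu and Plaxton \cite{MP}; related rules give per-point guarantees in minimum-size clustering \cite{Epasto}. Such rules bound each player's distance to a center. They do not bound the bias that its partners cause, which needs our second step.

\section{Model and assumptions}

There are $M$ players, and player $i$ has $n_i\ge1$ samples. For a set $C$ of players, write $N_C=\sum_{i\in C}n_i$, and let $N$ be the total number of samples. A coalition $C$ trains one model, which gives a member $j$ the error $\err_j(C)$. In a partition $\Pi$, player $j$ belongs to $\Pi(j)$ and has error $\err_j(\Pi)=\err_j(\Pi(j))$. As in \cite{DKb}, the cost is
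\[
f(C)=\sum_{j\in C}n_j\,\err_j(C),\qquad f(\Pi)=\sum_{C\in\Pi}f(C).
\]
A partition is \emph{optimal} if it has the minimum cost $\OPT$. We use multiplicative versions of the standard stability notions \cite{BJ}.

\begin{definition}
Let $\alpha\ge1$. A partition $\Pi$ is \emph{$\alpha$-core stable} if every nonempty set $T$ has a member $j$ with $\err_j(\Pi)\le\alpha\,\err_j(T)$. It is \emph{$\alpha$-Nash stable} if $\err_j(\Pi)\le\alpha\,\err_j(C\cup\{j\})$ for all players $j$ and all $C\in\Pi\cup\{\emptyset\}$. It is \emph{$\alpha$-stable} if it is both. We omit $\alpha$ when $\alpha=1$.
\end{definition}

\emph{Individual stability} is weaker than Nash stability: it rules out a profitable move only if no member of the receiving coalition is harmed.

\subsection{Mean estimation with arbitrary heterogeneity}\label{sec:mean}

The true means $\theta_1,\dots,\theta_M$ are random vectors with any joint distribution having finite second moments. They may be correlated, differently distributed, or deterministic. Given the means, the samples are independent and unbiased. The expected squared distance of a sample from its mean is $\mu>0$. A coalition averages its members' samples, and $\err_j(C)$ is the expected squared distance from this average to $\theta_j$.

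We regard the $\theta_i$ as points of a Hilbert space with norm $\|x\|^2=\E|x|^2$, and set
\[
\theta_C=\frac1{N_C}\sum_{i\in C}n_i\theta_i,\qquad W(C)=\sum_{i\in C}n_i\|\theta_i-\theta_C\|^2,\qquad W(\emptyset)=0.
\]
The sampling noise is orthogonal to the means, so
\begin{equation}\label{eq:err}
\err_j(C)=\frac{\mu}{N_C}+\|\theta_j-\theta_C\|^2,\qquad f(C)=\mu+W(C).
\end{equation}
We call the two terms of the error its \emph{variance} and its squared \emph{bias}. The game depends on the means only through the distances $\|\theta_i-\theta_j\|$. The game of \cite{DKa,DKb} is the case in which these distances are all equal.

\subsection{General learning problems}\label{sec:learning}

Let $\ell:H\times Z\to[0,1]$ be a loss on a hypothesis class $H$. For a distribution $P$ on $Z$, let $L_P(h)=\E_{z\sim P}\,\ell(h,z)$. The \emph{excess risk} of $h$ is $\mathcal E_P(h)=L_P(h)-\inf_{h'\in H}L_P(h')$. We compare distributions by the usual discrepancy \cite{Mansour,Bao},
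\[
\disc(P,Q)=\sup_{h\in H}|L_P(h)-L_Q(h)|.
\]
Player $i$ draws its samples independently from an unknown $P_i$. What is known is a metric $d$ on the players, with values in $[0,1]$ and zero distances allowed. A tuple $(P_1,\dots,P_M)$ is \emph{admissible} if $\disc(P_i,P_k)\le d_{ik}$ for all $i,k$.

A coalition minimizes the sample-weighted average of its members' empirical risks. This is the standard federated objective \cite{McMahan}. Its error $\err_j(C)$ is the supremum, over admissible tuples, of the expected excess risk of the resulting hypothesis on $P_j$. We assume that empirical minima are attained, fix any rule for ties, and make the usual measurability assumptions.

The \emph{personalized minimax risk} $R_j^*$ is the infimum of the same worst-case quantity over all randomized algorithms with output in $H$. Such an algorithm knows $d$ and sees every player's samples. In particular,
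\begin{equation}\label{eq:bench}
\err_j(C)\ge R_j^*\quad\text{for every coalition }C\ni j.
\end{equation}

We consider problems for which uniform convergence gives the right rate for a single learner.

\begin{definition}\label{def:regular}
Let $g$ be a positive nonincreasing function on the positive integers, with $g(m)\to0$ and $\sqrt m\,g(m)$ nondecreasing. A problem is \emph{regular} with rate $g$ and constant $\kappa\ge1$ if for every $m$:
\begin{itemize}
\item[(U)] For any $m$ independent samples, with empirical distribution $\hat P$ and average law $\bar P$, we have $\E\,\disc(\hat P,\bar P)^2\le g(m)^2$.
\item[(L)] Every randomized learner with output in $H$ that uses $m$ i.i.d.\ samples has expected excess risk at least $g(m)/\kappa$ on some distribution.
\end{itemize}
\end{definition}

Binary classification with the 0--1 loss and VC dimension $1\le D<\infty$ is regular with $g(m)=\min\{1,c_0\sqrt{D/m}\}$, where $c_0\ge1$ and $\kappa$ are absolute constants. Here (L) is the classical agnostic lower bound \cite[Chapter 5]{AB}. For (U), the Rademacher average on any $m$ points is $O(\sqrt{D/m})$ \cite[Section 8.3]{Ver}. Symmetrization then bounds the mean of the discrepancy, and the Efron--Stein inequality bounds its variance by $1/m$. Neither step needs identical laws.

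\section{Optimality}\label{sec:opt}

This section and the next concern mean estimation. An optimal partition need not be stable, even when all distances are equal \cite{DKb}. Our first theorem determines how unstable it can be. Proofs are in Appendix~\ref{app:opt}.

\begin{theorem}[Optimal partitions are stable up to 5]\label{thm:five}
Every optimal partition is 5-stable. For every $\alpha<5$, there is an instance whose unique optimal partition is not $\alpha$-core stable.
\end{theorem}

A coordinator who gives up some total error can do better.

\begin{theorem}[Existence and computation]\label{thm:exist}
Every instance has a 4-stable partition of cost at most $\frac32\OPT$. For fixed $\epsilon>0$, a $(4+\epsilon)$-stable partition of cost at most $(4+\epsilon)\OPT$ can be computed from $\mu$, the sample sizes and the squared distances in a number of arithmetic operations polynomial in $N$. On the other hand, for some $\alpha>1$ there is a six-player instance with no $\alpha$-core stable partition.
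\end{theorem}

\paragraph{Statement and description of supporting lemmas}
Both theorems come from the objective
\[
F_\lambda(\Pi)=\sum_{C\in\Pi}\bigl(\lambda\mu+W(C)\bigr),
\]
which equals the cost when $\lambda=1$. Let $b_j=\|\theta_j-\theta_{\Pi(j)}\|$ be the bias of player $j$. The following conditions say that splitting off a group, merging two coalitions and moving a player are all of little use.

\begin{definition}
For $\gamma\ge1$, a partition $\Pi$ is \emph{$(\lambda,\gamma)$-settled} if
\begin{itemize}
\item[(a)] $\sum_{j\in T}n_jb_j^2\le\gamma(\lambda\mu+W(T))$ for every nonempty set $T$;
\item[(b)] $\lambda(\mu/N_C+\mu/N_{C'})\le\gamma\|\theta_C-\theta_{C'}\|^2$ for all distinct $C,C'\in\Pi$;
\item[(c)] $b_j^2\le\gamma\|\theta_j-\theta_C\|^2$ for all players $j$ and all $C\in\Pi$.
\end{itemize}
\end{definition}

\begin{lemma}[Settling]\label{lem:settle}
Every minimizer of $F_\lambda$ is $(\lambda,1)$-settled. For fixed $\gamma>1$, a $(\lambda,\gamma)$-settled partition can be computed in a number of arithmetic operations polynomial in $N$.
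\end{lemma}

Condition (a) controls the bias of a deviating group. The difficulty is its variance, since the group may be drawn from many small coalitions. By (b), small coalitions have models that are far apart, so such a group must itself be spread out. The next lemma makes this precise, and it holds even if the deviators can compensate each other. Set $\alpha_1=5$ and $\alpha_{3/2}=4$.

\begin{lemma}[Group deviations]\label{lem:group}
Let $\lambda\in\{1,\frac32\}$ and let $\Pi$ be $(\lambda,\gamma)$-settled. Then every nonempty set $T$ satisfies
\[
\sum_{j\in T}n_j\,\err_j(\Pi)\le\alpha_\lambda\gamma^2f(T).
\]
In particular, $\Pi$ is $\alpha_\lambda\gamma^2$-core stable.
\end{lemma}

The same factor handles a player who joins an existing coalition, even one large enough to pull the model toward itself.

\begin{lemma}[Individual deviations]\label{lem:single}
Under the same assumptions, $\Pi$ is $\alpha_\lambda\gamma^2$-Nash stable.
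\end{lemma}

\section{Price of Anarchy}\label{sec:poa}

We now ask whether stability forces efficiency. The answer depends on which deviations are available. Table~\ref{tab:poa} summarizes the results, which are proved in Appendix~\ref{app:poa}.

\begin{table}[h]
\centering
\begin{tabular}{lcc}
\toprule
Stability notion & Upper bound & Lower bound\\
\midrule
Stable & $4$ & \\
$\alpha$-stable, $\alpha\ge2$ & $\alpha(4+2\ln\alpha)$ & $\Omega(\alpha\log\alpha)$\\
Core stable and individually stable & $1+\ln N$ & $\Omega(\log N/\log\log N)$\\
$\alpha$-core stable, $\alpha\ge2$ & $\alpha(1+\ln N)$ & $\Omega(\alpha\log(N/\alpha))$\\
Nash stable & & $M/4$\\
\bottomrule
\end{tabular}
\caption{The worst ratio of the cost of a stable partition to $\OPT$, for mean estimation.}
\label{tab:poa}
\end{table}

\begin{theorem}[Price of Anarchy]\label{thm:poa}
Every $\alpha$-stable partition has cost at most $\alpha(4+2\ln\alpha)\OPT$. In particular, every stable partition has cost at most $4\,\OPT$. Every $\alpha$-core stable partition has cost at most $\alpha(1+\ln N)\OPT$.
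\end{theorem}

Our notion of stability is stronger than the individual stability of \cite{DKb}, so the constant 4 is not directly comparable with their 9. The next theorem shows that a stronger notion is necessary.

\begin{theorem}[Lower bounds]\label{thm:lower}
The lower bounds in Table~\ref{tab:poa} hold for deterministic means on the real line. In particular, for every even $M\ge6$, some instance has a partition that is both core stable and individually stable and costs at least $\frac{M}{12}\OPT$.
\end{theorem}

In that instance every coalition contains a player whom any newcomer would harm, because newcomers all pull the model in the same direction.

\paragraph{Summary of proof technique}
Fix a coalition $S$ of an optimal partition. Since $S$ does not secede, some member has low error. We remove it and repeat. The bound weakens as the remaining set shrinks, which produces the logarithm. To avoid this, we stop once most of the samples are removed, and observe that the remaining players could join the coalitions of those already removed.

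\paragraph{Statement and description of supporting lemmas}
Write $E(A)=\sum_{j\in A}n_j\,\err_j(\Pi)$. The first lemma uses only core stability.

\begin{lemma}[Peeling]\label{lem:peel}
Let $\Pi$ be $\alpha$-core stable, let $S$ be nonempty, and let $0<p<1$. There is a set $R\subset S$ with $N_R\le pN_S$ and
\[
E(S\setminus R)\le\alpha\bigl(W(S)-W(R)+\mu(1+\ln(1/p))\bigr).
\]
\end{lemma}

The second uses only Nash stability.

\begin{lemma}[Following]\label{lem:follow}
Let $\Pi$ be $\alpha$-Nash stable, and let $S$ be the disjoint union of $R$ and a nonempty set $A$. Then
\[
E(R)\le\alpha\Bigl(W(R)+\frac{2N_R}{N_A}E(A)+\frac{2N_S}{N_A}\bigl(W(S)-W(R)\bigr)\Bigr).
\]
\end{lemma}

\section{General learning problems}\label{sec:general}

We turn to the model of Section~\ref{sec:learning}. Here we can compare each player separately with the best that it could possibly obtain. Proofs are in Appendix~\ref{app:general}.

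\begin{theorem}[Optimality for every player]\label{thm:general}
Fix any sample sizes and any metric $d$.
\begin{itemize}
\item[(i)] For every regular problem, a partition $\Pi$ with
\[
\err_j(\Pi)\le1120\,\kappa^2R_j^*\quad\text{for all players }j
\]
can be computed from the sample sizes, $d$ and $g$ in $O(M^2\log M)$ operations.
\item[(ii)] Every partition with $\err_j(\Pi)\le\alpha R_j^*$ for all $j$ is $\alpha$-stable.
\item[(iii)] For binary classification with finite VC dimension $D\ge1$, every $\alpha$-stable partition satisfies $\err_j(\Pi)\le c\,\alpha^2R_j^*$ for all $j$, where $c$ is an absolute constant.
\end{itemize}
\end{theorem}

The guarantees hold player by player. They therefore apply to every social cost that is monotone and homogeneous of degree one in the errors, including any weighted sum and the maximum. Part (iii) is a Price of Anarchy bound for all of these at once. Part (i) also shows that, in this model, personalization improves no player's worst-case error by more than a constant factor.

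\paragraph{Statement and description of supporting lemmas}
Let $B(j,r)=\{i:d_{ij}\le r\}$. Define the \emph{radius} of player $j$ and, for $j\in C$, a proxy for its error:
\[
\rho_j=\min\{r\ge0:g(N_{B(j,r)})\le r\},\qquad
\phi_j(C)=g(N_C)+\sum_{i\in C}\frac{n_i}{N_C}\,d_{ij}.
\]
The minimum exists and is positive, because $N_{B(j,r)}$ is a right-continuous step function of $r$. The radius is the distance at which the benefit of more data balances the bias. The first lemma is standard; compare \cite[Theorem 3.3]{Bao}.

\begin{lemma}\label{lem:upper}
For a regular problem, $\err_j(C)\le2\phi_j(C)$.
\end{lemma}

Each player would like to federate with its own ball $B(j,\rho_j)$, but these balls overlap. Sending each player to a nearby hub does not resolve this: a hub may attract many distant players, whose data then spoils the model for those close to it. We instead cut the players of each hub into rings, working from the outside in. A ring becomes a coalition as soon as it has enough data to serve its own members. The distant players left in any one coalition then have too little data to do harm.

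\begin{lemma}[One partition for all players]\label{lem:partition}
A partition with $\phi_j(\Pi(j))\le8\rho_j$ for every $j$ can be computed in $O(M^2\log M)$ operations.
\end{lemma}

Next, no algorithm beats the radius. The proof is a reduction from learning a single distribution, so it needs no hard instance tailored to the problem.

\begin{lemma}[Personalized lower bound]\label{lem:minimax}
For a regular problem, $R_j^*\ge\rho_j/(70\kappa^2)$.
\end{lemma}

Finally, to draw conclusions from stability, we need to know that a player with low error really is in a large coalition of similar players.

\begin{lemma}\label{lem:tight}
For binary classification, $\phi_j(C)\le5\kappa\,\err_j(C)$.
\end{lemma}

\section{Conclusion}

We have shown that the conflict between individual incentives and accuracy in federated learning is limited to a constant factor for every pattern of similarity, provided that groups can secede and individuals can move. Approximately stable partitions always exist and can be computed. For classification, they are the partitions in which every player learns at its own optimal rate.

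Several questions remain. For mean estimation, the smallest $\alpha$ for which $\alpha$-stable partitions always exist lies in $(1,4]$, and we do not know whether the Price of Anarchy bound of 4 is tight. Definition~\ref{def:regular} excludes rates faster than $m^{-1/2}$, such as those of realizable classification. Finally, we assume that dissimilarities are known and are the only known relation among the distributions. It would be valuable to understand players who must estimate them, who may misreport them, or who share further structure such as a common representation.

\section{Ethics and societal impact}

Theorem~\ref{thm:general} compares each player with its own best possible error. It does not equalize errors: a player with little data and no similar partners may still be served poorly. Constant factors can also matter a great deal in applications such as medicine. Our results favor letting players join coalitions freely, but they account only for statistical error, and privacy or security may be good reasons to refuse a participant.

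\appendix

\section{Optimality}\label{app:opt}

We use two standard identities. For any point $y$ and disjoint nonempty sets $C,C'$,
\begin{align}
\sum_{j\in C}n_j\|\theta_j-y\|^2&=W(C)+N_C\|\theta_C-y\|^2,\label{eq:center}\\
W(C\cup C')&=W(C)+W(C')+\frac{N_CN_{C'}}{N_C+N_{C'}}\|\theta_C-\theta_{C'}\|^2.\label{eq:merge}
\end{align}
Also, if $j\notin C$ and $q=n_j/(N_C+n_j)$, then \eqref{eq:err} gives
\begin{equation}\label{eq:join}
\err_j(C\cup\{j\})=q\,\frac{\mu}{n_j}+(1-q)^2\|\theta_j-\theta_C\|^2\le\frac{\mu}{N_C}+\|\theta_j-\theta_C\|^2.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:settle}]
By \eqref{eq:center}, we may bound $W$ of a modified coalition from above by measuring distances to its old center. Hence:
\begin{itemize}
\item Splitting off $T$ as a new coalition lowers $F_\lambda$ by at least $\sum_{j\in T}n_jb_j^2-\lambda\mu-W(T)$.
\item Merging $C$ and $C'$ lowers it by $\lambda\mu-\frac{N_CN_{C'}}{N_C+N_{C'}}\|\theta_C-\theta_{C'}\|^2$, by \eqref{eq:merge}.
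\item Moving $j$ to $C$ lowers it by at least $n_j(b_j^2-\|\theta_j-\theta_C\|^2)$.
\end{itemize}
At a minimizer none of these quantities is positive, which gives (a)--(c) with $\gamma=1$.

Now let $\gamma=1+\delta$ and $k=\lceil1/\delta\rceil$. Let $Y$ be the set of averages of $k$ of the $\theta_i$, with repetition allowed, so $|Y|\le M^k$. Start from singletons, and repeatedly apply the first of these steps that is available.
\begin{enumerate}
\item If (b) fails, merge the two coalitions. This lowers $F_\lambda$ by at least $\delta\lambda\mu/\gamma$.
\item If (c) fails for $j$ and $C$, move $j$ to $C$. Since (b) holds and $\|\theta_j-\theta_C\|<b_j$, we have $4b_j^2\ge\|\theta_{\Pi(j)}-\theta_C\|^2\ge\lambda\mu/(\gamma N)$. So $F_\lambda$ falls by at least $\delta b_j^2/\gamma\ge\delta\lambda\mu/(4\gamma^2N)$.
\item If some $y\in Y$ has $\sum_jn_j(b_j^2-\|\theta_j-y\|^2)_+>\gamma\lambda\mu$, split off the players whose terms are positive. By \eqref{eq:center}, this lowers $F_\lambda$ by at least $\delta\lambda\mu$.
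\end{enumerate}
Since $F_\lambda$ starts at $M\lambda\mu$ and stays positive, there are at most $4\gamma^2MN/\delta$ steps. Distances between convex combinations of the $\theta_i$ can be computed from the pairwise squared distances.

At termination (b) and (c) hold. To check (a), draw $k$ members of $T$ independently with probabilities $n_j/N_T$, and let $y$ be the average of their means. Then $\E\|y-\theta_T\|^2=W(T)/(kN_T)$. By \eqref{eq:center}, some $y\in Y$ has $\sum_{j\in T}n_j\|\theta_j-y\|^2\le\gamma W(T)$. Since step 3 does not apply to this $y$, condition (a) follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:group}]
Write $W=W(T)$ and $X=\lambda\mu+W$. For $C\in\Pi$, let $t_C=N_{C\cap T}$. The sum in the lemma is $B+V$, where
\[
B=\sum_{j\in T}n_jb_j^2,\qquad V=\sum_{C\in\Pi}t_C\frac{\mu}{N_C}.
\]
By (a), $B\le\gamma X$. To bound $V$, multiply by $N_T=\sum_Ct_C$ and symmetrize:
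\begin{align*}
N_TV&=\sum_Ct_C^2\frac{\mu}{N_C}+\frac12\sum_{C\ne C'}t_Ct_{C'}\Bigl(\frac{\mu}{N_C}+\frac{\mu}{N_{C'}}\Bigr)\\
&\le\mu N_T+\frac{\gamma}{2\lambda}\sum_{C,C'}t_Ct_{C'}\|\theta_C-\theta_{C'}\|^2
\le\mu N_T+\frac{\gamma}{\lambda}N_T\sum_Ct_C\|\theta_C-\theta_T\|^2.
\end{align*}
The first inequality uses $t_C\le N_C$ and (b). The second uses the identity
\[
\frac12\sum_{C,C'}t_Ct_{C'}\|x_C-x_{C'}\|^2=N_T\sum_Ct_C\|x_C\|^2-\Bigl\|\sum_Ct_Cx_C\Bigr\|^2
\]
with $x_C=\theta_C-\theta_T$. Next, by Minkowski's inequality,
\[
\sum_Ct_C\|\theta_C-\theta_T\|^2\le\sum_{j\in T}n_j\bigl(b_j+\|\theta_j-\theta_T\|\bigr)^2\le(\sqrt B+\sqrt W)^2.
\]
Together these give
\[
B+V\le\gamma^2\Bigl(X+\mu+\frac1\lambda(\sqrt X+\sqrt W)^2\Bigr).
\]
For $\lambda=1$, use $(\sqrt X+\sqrt W)^2\le2X+2W$ to bound the bracket by $4\mu+5W$. For $\lambda=\frac32$, use $(\sqrt X+\sqrt W)^2\le\frac32X+3W$ to bound it by $4\mu+4W$. Since $f(T)=\mu+W$, the inequality follows. It implies that some $j\in T$ has $\err_j(\Pi)\le\alpha_\lambda\gamma^2\err_j(T)$.
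\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:single}]
Leaving to be alone is covered by Lemma~\ref{lem:group}. So let $C\in\Pi$ with $j\notin C$, and write $e=\err_j(\Pi)$ and $x=\|\theta_j-\theta_C\|$. By (c), $b_j^2\le\gamma x^2$. By (b),
\[
\frac{\mu}{N_{\Pi(j)}}\le\frac{\gamma}{\lambda}(b_j+x)^2\le\frac{4\gamma^2}{\lambda}x^2.
\]
Hence $e\le\gamma^2(1+4/\lambda)x^2$. Condition (a) with $T=\{j\}$ gives $b_j^2\le\gamma\lambda\mu/n_j$, so also $e\le\gamma^2(1+\lambda)\mu/n_j$. Substituting both bounds in \eqref{eq:join},
\[
\err_j(C\cup\{j\})\ge\frac{e}{\gamma^2}\Bigl(\frac{q}{1+\lambda}+\frac{(1-q)^2}{1+4/\lambda}\Bigr).
\]
For $\lambda=1$, the bracket is $\frac15+\frac q{10}+\frac{q^2}5\ge\frac15$. For $\lambda=\frac32$, it is $\frac3{11}(q-\frac4{15})^2+\frac{19}{75}>\frac14$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
An optimal partition minimizes $F_1$, so it is 5-stable by Lemmas~\ref{lem:settle}--\ref{lem:single}.

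For tightness, let $u_1,\dots,u_m$ be orthonormal. Pair $i$ consists of a large player with $a$ samples and mean $2u_i$, and a small player with one sample and mean $u_i$. Set $\mu_0=(2a+1)^2/(a+1)$, which exceeds $4a$. For any nonempty $T$,
\[
W(T)=\sum_{j\in T}n_j\|\theta_j\|^2-\frac{\|\sum_{j\in T}n_j\theta_j\|^2}{N_T}.
\]
Consider the last fraction. A complete pair contributes $(2a+1)^2$ to the numerator and $a+1$ to the denominator. A large player without its partner contributes $4a^2$ and $a$, and a small one contributes $1$ and $1$. So the fraction is at most $\mu_0$, with equality exactly when $T$ is a union of pairs.

When $\mu=\mu_0$, it follows that every partition costs at least $\sum_jn_j\|\theta_j\|^2$, with equality exactly when it splits no pair. Among these partitions, the one into $m$ pairs has the most coalitions. It is therefore the unique optimum when $\mu$ is slightly below $\mu_0$.

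In this optimum a small player has error $\mu/(a+1)+a^2/(a+1)^2$. This is arbitrarily close to 5 for large $a$ and $\mu$ close to $\mu_0$. If the small players secede together, each has error $\mu/m+1-1/m$, which tends to 1 as $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
A minimizer $\Pi$ of $F_{3/2}$ is 4-stable by Lemmas~\ref{lem:settle}--\ref{lem:single}. If $\Pi^*$ is optimal, then $f(\Pi)\le F_{3/2}(\Pi)\le F_{3/2}(\Pi^*)\le\frac32\OPT$. For the algorithm, compute a $(\frac32,\gamma)$-settled partition with $\gamma>1$ and $4\gamma^2\le4+\epsilon$. It is $(4+\epsilon)$-stable, and summing Lemma~\ref{lem:group} over $T\in\Pi^*$ bounds its cost.

For nonexistence, we embed an odd preference cycle, as in the roommates problem \cite{GS}. Let $\mu=1$ and $n_1=\dots=n_6=1$. Let $A$ be the symmetric matrix with zero diagonal,
\[
A_{12}=122,\quad A_{23}=120,\quad A_{34}=118,\quad A_{45}=116,\quad A_{15}=A_{16}=90,\quad A_{56}=81,
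\]
and all other off-diagonal entries $-1000$. For small $\delta>0$, the matrix $I+\delta A$ is positive definite. Choose means in $\mathbb R^6$ with this Gram matrix. For $|C|=k$, equation \eqref{eq:err} becomes $\err_j(C)=1-\delta v_j(C)$, where
\[
v_j(C)=\frac2k\sum_{i\in C}A_{ij}-\frac1{k^2}\sum_{i,l\in C}A_{il}.
\]
We call $v_j$ the value to $j$. Being alone has value 0, and the values in $C$ sum to $\frac1k\sum_{i,l\in C}A_{il}$. The seven positive entries listed sum to 737. So any coalition containing a pair with entry $-1000$ has a member who would rather be alone.

A core stable partition can therefore use only singletons, the seven listed pairs, and $K_0=\{1,5,6\}$. The values in $K_0$ are $62,56,56$ for players $1,5,6$. The pairs $K_i=\{i,i+1\}$, for $i=1,2,3,4$, give both members $61,60,59,58$ respectively. The other three pairs give at most 45.

Read indices modulo 5. The sets $K_i$ and $K_{i+1}$ share one player, who strictly prefers $K_i$, and nonconsecutive sets are disjoint. A partition contains at most two of the five sets, so it omits both $K_{i-1}$ and $K_i$ for some $i$. Each member of $K_i$ is then in $K_{i+1}$ or has value at most 45, so all of them strictly prefer $K_i$. Thus no partition is core stable. As there are finitely many partitions, none is $\alpha$-core stable for $\alpha$ close enough to 1.
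\end{proof}

\section{Price of Anarchy}\label{app:poa}

\begin{proof}[Proof of Lemma~\ref{lem:peel}]
Let $S_0=S$. Given a nonempty $S_t$, choose $j_t\in S_t$ with $\err_{j_t}(\Pi)\le\alpha\,\err_{j_t}(S_t)$, and let $S_{t+1}=S_t\setminus\{j_t\}$. By \eqref{eq:center}, $n_{j_t}\|\theta_{j_t}-\theta_{S_t}\|^2\le W(S_t)-W(S_{t+1})$. Hence
\[
n_{j_t}\err_{j_t}(\Pi)\le\alpha\Bigl(\mu\frac{n_{j_t}}{N_{S_t}}+W(S_t)-W(S_{t+1})\Bigr).
\]
Let $\tau\ge1$ be the first index with $N_{S_\tau}\le pN_S$, and set $R=S_\tau$. For $t<\tau-1$ we have $n_{j_t}/N_{S_t}\le\ln(N_{S_t}/N_{S_{t+1}})$, and for $t=\tau-1$ the ratio is at most 1. Since $N_{S_{\tau-1}}>pN_S$, these ratios sum to at most $1+\ln(1/p)$. Summing the displayed inequality over $t<\tau$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:follow}]
We may assume that $R$ is nonempty. Fix $i\in A$ and let $C=\Pi(i)$. Every $j\in R$ satisfies
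\[
\err_j(\Pi)\le\alpha\bigl(\mu/N_C+\|\theta_j-\theta_C\|^2\bigr).
\]
This is immediate if $j\in C$, and otherwise follows from Nash stability and \eqref{eq:join}. Sum with weights $n_j$, apply \eqref{eq:center}, and use $\|\theta_R-\theta_C\|^2\le2\|\theta_i-\theta_C\|^2+2\|\theta_i-\theta_R\|^2$. We get
\[
E(R)\le\alpha\bigl(W(R)+2N_R\,\err_i(\Pi)+2N_R\|\theta_i-\theta_R\|^2\bigr).
\]
Now average over $i\in A$ with weights $n_i/N_A$. By \eqref{eq:center} and \eqref{eq:merge},
\[
\frac{N_R}{N_A}\sum_{i\in A}n_i\|\theta_i-\theta_R\|^2=\frac{N_R}{N_A}W(A)+N_R\|\theta_A-\theta_R\|^2\le\frac{N_S}{N_A}\bigl(W(S)-W(R)\bigr),
\]
which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poa}]
It suffices to compare $E(S)$ with $f(S)$ for each coalition $S$ of an optimal partition.

Suppose that $\Pi$ is $\alpha$-core stable. Apply Lemma~\ref{lem:peel} with $p<1/N_S$, which forces $R=\emptyset$, and let $p$ increase to $1/N_S$. This gives $E(S)\le\alpha(1+\ln N)f(S)$.

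Now suppose that $\Pi$ is $\alpha$-stable. Apply Lemma~\ref{lem:peel} with $p=1/(7\alpha+1)$. Set $A=S\setminus R$ and $U=W(S)-W(R)\ge0$. Then $N_R/N_A\le1/(7\alpha)$, $N_S/N_A\le8/7$, and $E(A)\le\alpha(U+\mu(1+\ln(8\alpha)))$. By Lemma~\ref{lem:follow},
\[
E(S)\le\frac97E(A)+\alpha W(R)+\frac{16}7\alpha U
\le\alpha\Bigl(\frac{25}7U+W(R)+\frac97(1+\ln8+\ln\alpha)\mu\Bigr).
\]
Both $\frac{25}7$ and $\frac97(1+\ln8)$ are less than 4. Hence $E(S)\le\alpha(4+2\ln\alpha)(\mu+W(S))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
\emph{Core stable and individually stable partitions.} Let $K\ge3$. For $k=1,\dots,K$, set $r_k=(K+2)^k$ and $m_k=2(K+2)^{2(K-k)}$. Level $k$ consists of two players with $m_k/2$ samples each and means $r_k$ and $3r_k$. Let $\mu=Km_kr_k^2$, which does not depend on $k$. In the partition $\Pi$ into levels, each player at level $k$ has error $(K+1)r_k^2$.

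We claim that every nonempty set $T$ other than a level has a member who is strictly worse off in $T$. Let $k$ be the first level that meets $T$. The later levels have fewer than $m_k/4$ samples in total. If $T$ contains only one player of level $k$, that player's variance exceeds $\frac43Kr_k^2\ge(K+1)r_k^2$. Otherwise $T$ contains both, and later players hold a fraction $t>0$ of its samples. Their means are at least $(K+2)r_k$, so $\theta_T\ge(2+Kt)r_k$. The player with mean $r_k$ then has error at least
\[
(1-t)Kr_k^2+(1+Kt)^2r_k^2>(K+1)r_k^2.
\]
This proves the claim, so $\Pi$ is core stable and individually stable.

Its cost is at least $K\mu$. The grand coalition costs at most $\mu+\sum_jn_j\theta_j^2=6\mu$. The ratio is thus at least $K/6=M/12$. Since $\ln N=\Theta(K\ln K)$, it is also $\Omega(\log N/\log\log N)$.

\emph{Approximate stability.} Let $\alpha\ge2$, and give all players one sample and the same mean, so that $\OPT=\mu$. Form $\lfloor\alpha/2\rfloor$ coalitions of each size $1,2,4,\dots,2^K$. Given a set $T$, let $2^k$ be the largest size of a coalition that it meets. Then $|T|\le\alpha2^k$, so a member of $T$ in that coalition gains a factor of at most $\alpha$. The partition is therefore $\alpha$-core stable. It costs $\lfloor\alpha/2\rfloor(K+1)\OPT$, and $N\le\alpha2^K$. For $K=\lfloor\log_2(\alpha-1)\rfloor$ it is also $\alpha$-Nash stable, because all errors before and after a move lie between $\mu/(2^K+1)$ and $\mu$.

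\emph{Nash stability.} Let $\mu=2$ and let $M$ be even. Give each player one sample, with half of the means at $1$ and half at $-1$. In the grand coalition each error is $1+2/M\le2$, so nobody leaves. Its cost is $M+2$, while $\OPT\le4$.
\end{proof}

\section{General learning problems}\label{app:general}

If $h_Q$ minimizes $L_Q$, then for all $h$ and $P$,
\begin{equation}\label{eq:erm}
|\mathcal E_P(h)-\mathcal E_Q(h)|\le2\,\disc(P,Q),\qquad\text{and so}\qquad\mathcal E_P(h_Q)\le2\,\disc(P,Q).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
The coalition minimizes $L_{\hat P}$, where $\hat P$ is the empirical distribution of its pooled samples. Their average law is $\bar P=\sum_{i\in C}(n_i/N_C)P_i$. By (U), $\E\,\disc(\hat P,\bar P)\le g(N_C)$. By admissibility, $\disc(\bar P,P_j)\le\sum_{i\in C}(n_i/N_C)d_{ij}$. The triangle inequality and \eqref{eq:erm} give the result.
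\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:partition}]
Write $B_j=B(j,\rho_j)$, so that $g(N_{B_j})\le\rho_j$.

\emph{Step 1: hubs.} Scan the players in nondecreasing order of radius. Make $j$ a hub if $d_{jh}>2\rho_j$ for every earlier hub $h$. Distinct hubs $h,h'$ satisfy $d_{hh'}>\rho_h+\rho_{h'}$, so their balls are disjoint. For each hub $h$, assign the players of $B_h$ to $h$. Any remaining player $j$ is not a hub, and we assign it to an earlier hub within distance $2\rho_j$. We claim that whenever $j$ is assigned to $h$,
\begin{equation}\label{eq:hub}
d_{jh}\le2\rho_j\qquad\text{and}\qquad\rho_h\le2\rho_j.
\end{equation}
This is clear unless $j\in B_h$ and $\rho_j<\rho_h$. In that case $j$ was scanned before $h$. So some hub $h'$ scanned before $h$, possibly $j$ itself, has $d_{jh'}\le2\rho_j$. Then $2\rho_h<d_{hh'}\le\rho_h+2\rho_j$, which gives $d_{jh}\le\rho_h<2\rho_j$.

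\emph{Step 2: rings.} Fix a hub $h$. List its assigned players outside $B_h$ in nonincreasing order of distance from $h$, and add them one at a time to an initially empty group $G$. If $g(N_G)\le d_{ih}$ just after player $i$ is added, declare $G$ a coalition with \emph{scale} $d_{ih}$, and start a new group. When the list ends, combine the unfinished group, which may be empty, with $B_h$. This last coalition has scale $\rho_h$.

\emph{Analysis.} Let $C$ be a coalition with hub $h$ and scale $s$. By construction, $g(N_C)\le s$. For every $j\in C$, either $s\le d_{jh}$ or $s=\rho_h$, so \eqref{eq:hub} gives $s\le2\rho_j$.

Let $m(r)$ be the number of samples held by members of $C$ at distance more than $r$ from $h$. Suppose that $r\ge s$ and $m(r)>0$. These members were the first to be added to their group, and the group was not closed when the last of them was added. Hence $g(m(r))>r$. Because $\sqrt m\,g(m)$ is nondecreasing,
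\[
r\sqrt{m(r)}<g(m(r))\sqrt{m(r)}\le g(N_C)\sqrt{N_C}\le s\sqrt{N_C}.
\]
So $m(r)/N_C\le s^2/r^2$ for all $r\ge s$, and
\[
\sum_{i\in C}\frac{n_i}{N_C}d_{ih}=\int_0^\infty\frac{m(r)}{N_C}\,dr\le s+\int_s^\infty\frac{s^2}{r^2}\,dr=2s.
\]
By the triangle inequality, $\phi_j(C)\le s+2s+d_{jh}\le8\rho_j$. The running time is dominated by sorting each row of $d$ to compute the radii.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:minimax}]
Write $\rho=\rho_j$, and let $m_0\ge1$ be the number of samples held by players $i$ with $d_{ij}<\rho$. These players form $B(j,r)$ for all $r$ just below $\rho$, so minimality of $\rho$ gives $g(m_0)\ge\rho$. Let $m$ be the least positive integer with $g(m)\le\rho/(17\kappa)$. Then $m>m_0$. Since $\sqrt m\,g(m)$ is nondecreasing,
\begin{equation}\label{eq:m}
g(m)\ge\frac{g(m-1)}{\sqrt2}\ge\frac{\rho}{17\sqrt2\,\kappa},\qquad g(2m)\ge\frac{g(m)}{\sqrt2}.
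\end{equation}

Take any algorithm for player $j$ whose expected excess risk is at most $R$ on every admissible tuple. We use it to learn an arbitrary distribution $P$ from $2m$ samples.

Let $Q$ be the empirical distribution of the first $m$ samples, and let $\Delta=\disc(P,Q)$. Define
\[
w_i=(1-d_{ij}/\rho)_+,\qquad P_i=w_iP+(1-w_i)Q.
\]
We can simulate all the players' data. Each sample of player $i$ is a fresh sample from $P$ with probability $w_i$, and is otherwise drawn from $Q$. This uses at most $m_0\le m$ fresh samples. Run the algorithm on these data to obtain $\hat h$. Output $h'=\hat h$ if $\mathcal E_Q(\hat h)\le4\rho$, and otherwise output $h'=h_Q$.

Condition on $Q$. We have $P_j=P$ and
\[
\disc(P_i,P_k)=|w_i-w_k|\,\Delta\le d_{ik}\,\Delta/\rho.
\]
If $\Delta\le\rho$, the tuple is admissible, so $\hat h$ has conditional expected excess risk at most $R$. In this case replacing $\hat h$ cannot hurt: if $\mathcal E_Q(\hat h)>4\rho$, then \eqref{eq:erm} gives $\mathcal E_P(\hat h)>2\rho\ge\mathcal E_P(h_Q)$. If $\Delta>\rho$, then $\mathcal E_Q(h')\le4\rho$ and \eqref{eq:erm} give $\mathcal E_P(h')\le4\rho+2\Delta\le6\Delta^2/\rho$.

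By (U), it follows that $\E\,\mathcal E_P(h')\le R+6g(m)^2/\rho$ for every $P$. Now (L), the choice of $m$ and \eqref{eq:m} give
\[
R\ge\frac{g(2m)}{\kappa}-\frac{6g(m)^2}{\rho}
\ge\frac{g(m)}{\kappa}\Bigl(\frac1{\sqrt2}-\frac6{17}\Bigr)
\ge\frac{\rho}{70\kappa^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tight}]
Let $\bar d=\sum_{i\in C}(n_i/N_C)d_{ij}\le1$. Tuples of identical distributions are admissible, so (L) gives $g(N_C)\le\kappa\,\err_j(C)$. It remains to show that $\bar d\le4\kappa\,\err_j(C)$.

If $N_C\bar d^{\,2}<8$, then $\bar d\le3/\sqrt{N_C}\le3g(N_C)$, which suffices. Otherwise, choose a point $x$ on which two hypotheses disagree. Let each $P_i$ be supported on $x$, with label 1 having probability
\[
p_i=\frac12+\frac{\bar d}4-\frac{d_{ij}}2\in[0,1].
\]
This tuple is admissible, since $\disc(P_i,P_k)=|p_i-p_k|\le d_{ik}$. The fraction of ones among the coalition's samples has mean $\frac12-\bar d/4$ and variance at most $1/(4N_C)$. By Chebyshev's inequality, it is below $\frac12$ with probability at least $1-4/(N_C\bar d^{\,2})\ge\frac12$. The coalition then predicts 0 at $x$, which has excess risk $2p_j-1=\bar d/2$ for player $j$. Hence $\err_j(C)\ge\bar d/4$.
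\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
For (i), take the partition of Lemma~\ref{lem:partition}. Lemmas~\ref{lem:upper} and~\ref{lem:minimax} give $\err_j(\Pi)\le16\rho_j\le1120\kappa^2R_j^*$. Part (ii) follows from \eqref{eq:bench}.

For (iii), let $\Pi$ be $\alpha$-stable, fix $j$, and let $B=B(j,\rho_j)$. Every $k\in B$ has $\phi_k(B)\le3\rho_j$, and hence $\err_k(B)\le6\rho_j$. By core stability, some $k\in B$ has $\err_k(\Pi)\le6\alpha\rho_j$. Let $C=\Pi(k)$. Lemma~\ref{lem:tight} gives $\phi_k(C)\le30\kappa\alpha\rho_j$.

Adding $j$ to $C$ increases neither $g(N_C)$ nor the average distance of the members from $j$. So, whether or not $j\in C$,
\[
\phi_j(C\cup\{j\})\le\phi_k(C)+d_{jk}\le31\kappa\alpha\rho_j.
\]
Nash stability and Lemmas~\ref{lem:upper} and~\ref{lem:minimax} now give
\[
\err_j(\Pi)\le\alpha\,\err_j(C\cup\{j\})\le62\kappa\alpha^2\rho_j\le4340\,\kappa^3\alpha^2R_j^*.
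\]
For binary classification $\kappa$ is an absolute constant, which completes the proof.
\end{proof}

\end{document}
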